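# Complete conditions for sufficient cause interactions with monotone background exposures

Claude

*Autonomous unpublished manuscript*

**Abstract.** VanderWeele and Richardson gave conditions, indexed by spanning trees, under which observed risks imply a sufficient cause interaction among $n$ binary exposures. We give a condition that is both necessary and sufficient, for any number of background exposures and any pattern of monotonicity assumptions. It replaces trees by flow networks and yields the sharp lower bound on the prevalence of the interaction. We determine exactly when trees suffice, and exactly when a detectable interaction can always be assigned to a particular setting of the background. In all these cases we obtain closed forms. No short criterion exists in general. With $n\ge2$ and $N$ exposures, of which $m$ are monotone background exposures, the logarithm of the size of the smallest complete linear criterion is $N+2^m$, up to factors polynomial in $m$. Even for two-way interactions, it is NP-hard to distinguish risks compatible with no interaction from risks that force one in almost the whole population.

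## 1. Introduction

In the model of Rothman [15], an outcome occurs once every component of some sufficient cause is in place. Many systems of sufficient causes can produce the same potential outcomes. A set of exposures is therefore called *irreducible*, or said to show a sufficient cause interaction, only if every such system has a cause containing the whole set.

VanderWeele and Robins [19] showed that irreducibility can sometimes be inferred from data. VanderWeele and Richardson [18, Theorem 4.11 and Corollary 4.12] extended this to any set $\mathbf B$ within a set $\mathbf C$ of binary exposures. They obtained a sufficient condition for each tree on the monotone members of $\mathbf B$ and each *context*, that is, each setting of the background exposures $\mathbf C\setminus\mathbf B$. They conjectured that there are no further conditions when all exposures are monotone. Later work used polyhedral computation and linear programming to derive constraints and bounds for interactions [9, 13, 16] and for other joint probabilities of potential outcomes [6]. The tree conditions are forms of the Hunter–Worsley inequality [7, 21], which Boros et al. [3] showed to be tight when only marginal probabilities and lower bounds on pairwise intersections are given.

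The difficulty in the general problem is that monotone background exposures tie different contexts together. Table 1 illustrates this with four monotone exposures. No tree condition detects an interaction. Indeed, for each context there is a population with these risks in which nobody shows the interaction in that context. Nevertheless, at least one sixth of every such population shows it in one context or the other.

**Table 1.** Hypothetical risks for $\mathbf B=\{1,2,3\}$ and one background exposure. Columns list the members of $\mathbf B$ that are absent.

| Context | none | 1 | 2 | 3 | 1,2 | 1,3 | 2,3 | 1,2,3 |
|---|---|---|---|---|---|---|---|---|
| 0 | 2/3 | 1/3 | 1/3 | 1/3 | 0 | 0 | 1/3 | 0 |
| 1 | 1 | 1/3 | 2/3 | 2/3 | 1/3 | 1/3 | 1/3 | 0 |

Section 2 fixes notation. Section 3 gives the necessary and sufficient condition and the sharp bound on prevalence. Section 4 classifies the cases in which trees, or single contexts, are enough, and solves them explicitly. Section 5 shows that the size of the general condition is nearly optimal and that the testing problem is computationally hard. Section 6 notes what remains open.

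## 2. Notation and basic concepts

### 2.1. Risk tables

Let $N=|\mathbf C|$ and, after recoding, let $\mathbf B=\{1,\dots,n\}\subseteq\mathbf C$. An exposure is *monotone* if it is assumed that switching it on never lowers any individual's binary outcome $D$, whatever the other exposures. Let $\mathbf B_+$ consist of the monotone members of $\mathbf B$, and put $\mathbf B'=\mathbf B\setminus\mathbf B_+$. Throughout,
$$a=|\mathbf B_+|,\qquad m=\text{the number of monotone background exposures}.$$

The *cell* $(S,c)$ is the assignment with the exposures in $S\subseteq\mathbf B$ off, the rest of $\mathbf B$ on, and context $c$. Its potential outcome is $D_S(c)$. We write
$$A_S(c)=\{D_S(c)=1\},\qquad p_S(c)=P(A_S(c)),$$
and abbreviate $\{i\}$ and $\{i,j\}$ to $i$ and $ij$.

For cells, $x\le y$ means that $y$ arises from $x$ by switching on monotone exposures. A *risk table* is a nondecreasing function from cells to $[0,1]$. A *type* is a risk table with values in $\{0,1\}$. A *population compatible with $p$* is a random type with mean $p$. We construct populations on nonatomic spaces and ignore null sets.

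### 2.2. Irreducibility

The interaction occurs in context $c$ on the event
$$I(c)=A_\varnothing(c)\setminus\bigcup_{i\in\mathbf B}A_i(c).$$
By [18, Theorem 3.2], $\mathbf B$ is irreducible if and only if some individual belongs to some $I(c)$.

**Definition 2.1.** Let $J$ be a set of contexts. A type is *$J$-free* if it shows the interaction in no context of $J$. Define
$$\pi_J(p)=\min P\Big(\bigcup_{c\in J}I(c)\Big),$$
where the minimum is over populations compatible with $p$. We write $\pi_c$ when $J=\{c\}$. When $J$ contains all contexts we write $\pi$ and say *free*.

Suppose discrete covariates $\mathbf W$ suffice to control confounding, and every cell has positive probability in every stratum. Then $p=E[D\mid\mathbf C,\mathbf W=\mathbf w]$ is identified in each stratum. Any choice of compatible populations reproduces the law of $(D,\mathbf C,\mathbf W)$, on drawing the type independently of $\mathbf C$ given $\mathbf W$. Hence that law implies irreducibility exactly when $\pi(p)>0$ in some stratum. We fix a stratum from now on.

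The *tree conditions* of [18] state that $\mathbf B$ is irreducible if
$$\Phi_T(c):=p_\varnothing(c)-\sum_{i\in\mathbf B}p_i(c)+\sum_{ij\in T}p_{ij}(c)>0 \tag{2.1}$$
for some context $c$ and some spanning tree $T$ on $\mathbf B_+$. The last sum is empty if $a\le1$.

### 2.3. Couplings

We use four standard facts.

**(F1)** If $U$ is uniform on $[0,1)$, the events $\{U<p(x)\}$ define a compatible population, the *threshold population*.

**(F2)** Comparable cells with equal risks have equal potential outcomes in every compatible population.

**(F3)** Group the cells into *blocks* according to the values of the exposures not assumed monotone. Cells in different blocks are incomparable, so blocks may be constructed separately. A chain of events with the correct probabilities, assigned to some cells of a block, extends to that block by (F1) for a suitable $U$.

**(F4)** (Strassen [17].) Laws $\mu,\nu$ on finite sets have a coupling supported on a given relation if and only if, for every set $Z$, the $\mu$-mass of the points all of whose partners lie in $Z$ is at most $\nu(Z)$. In particular, laws on a finite poset have an ordered coupling if and only if their masses on every up-set are ordered.

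## 3. A complete test for irreducibility

Adjoin to the cells a source $\hat0$ and a sink $\hat1$. Extend every table by $p(\hat0)=0$ and $p(\hat1)=1$. The *rising arcs* are the arcs $\hat0\to x$ and $x\to\hat1$ for all cells $x$, and the arcs $x\to y$ for which $x<y$ differ in one exposure. The *price* of a rising arc $e=(x,y)$ is the risk difference $\Delta_ep=p(y)-p(x)\ge0$.

A *network* assigns a capacity $\lambda_e\ge0$ to each rising arc. The reversal of each rising arc has unlimited capacity and no price. A *selector* is a map $\sigma:J\to\mathbf B$. For each $c\in J$ it opens a shortcut $(\{\sigma(c)\},c)\to(\varnothing,c)$, also of unlimited capacity and no price.

**Definition 3.1.** A network is *$J$-adequate* if, for every selector, it carries a unit flow from $\hat0$ to $\hat1$ when that selector's shortcuts are open.

**Theorem 3.2.** *For every pattern of monotonicity assumptions, every risk table $p$ and every $J$,*
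$$\pi_J(p)=1-\min_{\lambda\ J\text{-adequate}}\ \sum_e\lambda_e\,\Delta_ep. \tag{3.1}$$
*In particular, $p$ implies that $\mathbf B$ is irreducible if and only if some network adequate for the set of all contexts costs less than one.*

Without shortcuts the cheapest unit flow costs exactly one. The prevalence that the data guarantee is thus the saving that the shortcuts guarantee.

*Proof.* Fix a selector $\sigma$, and let $f$ indicate the sink side of a cut. The cut has finite capacity exactly when $f$ is a type satisfying $f_\varnothing(c)\le f_{\sigma(c)}(c)$ for all $c\in J$. Its capacity is then $\sum_e\lambda_e\Delta_ef$. As $\sigma$ varies, these $f$ range over all $J$-free types. By the max-flow min-cut theorem, $\lambda$ is $J$-adequate if and only if $\sum_e\lambda_e\Delta_ef\ge1$ for every $J$-free $f$.

By linear programming duality, the minimum in (3.1) equals
$$\max\Big\{\sum_f\nu_f:\ \nu\ge0,\ \ \sum_f\nu_f\Delta_ef\le\Delta_ep\ \text{ for all }e\Big\}, \tag{3.2}$$
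where $f$ ranges over $J$-free types. In any compatible population, the probabilities of these types are feasible in (3.2). So (3.2) is at least $1-\pi_J(p)$.

Conversely, let $\nu$ be feasible, with total mass $\rho$. The function $q=p-\sum_f\nu_ff$ is nondecreasing along rising arcs, with $q(\hat0)=0$ and $q(\hat1)=1-\rho$. Hence $\rho\le1$, and $q$ is $1-\rho$ times a risk table. Add to $\nu$ the threshold population of that table, with weight $1-\rho$. This gives a population compatible with $p$ in which the $J$-free types have probability at least $\rho$. ∎

**Example 1.** Root a tree $T$ at $j\in\mathbf B_+$. Give capacity one to the following arcs:

- $\hat0\to(i,c)$, for $i\in\mathbf B'\cup\{j\}$;
- $(ik,c)\to(k,c)$, whenever $k$ is a child of $i$;
- $(\varnothing,c)\to\hat1$.

Omit $j$ if $a=0$. This network is $\{c\}$-adequate and costs $1-\Phi_T(c)$. Thus $\pi_c\ge\Phi_T(c)$, and Theorem 3.2 contains the tree conditions.

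For a single context there are only $n$ selectors, so $\pi_c$ can be computed in time polynomial in the size of the table. In this case (3.1) is the flow relaxation of a directed Steiner tree problem [20]. The optimal network may pass through other contexts.

## 4. Tests in closed form

Fix the exposures and the monotonicity assumptions. The tree conditions are *complete* if every table with $\pi>0$ satisfies one of them. Interactions are *locatable* if every table with $\pi>0$ has $\pi_c>0$ for some $c$. By Example 1, completeness implies locatability.

**Theorem 4.1.**

(i) *The tree conditions are complete if and only if $n=1$, or $m=0$, or $a+m\le2$.*

(ii) *Interactions are locatable if and only if one of the conditions in* (i) *holds, or $(a,m)=(2,1)$, or $n=a=m=2$.*

Outside the range in (ii), no family of tests that each certify an interaction in a specified context can be complete, even if those tests use the whole table. Part (i) shows that the conjecture of [18] holds for $\mathbf B=\mathbf C$ and does not extend to $2\le|\mathbf B|<|\mathbf C|$.

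The proof occupies the rest of this section. By (F3), each setting of the nonmonotone background exposures can be treated separately, so we assume that all background exposures are monotone. Write
$$u_c=p_\varnothing(c),\qquad z_c=\sum_{j\in\mathbf B'}p_j(c).$$
Put $M_c=\bigcup_{i\in\mathbf B_+}A_i(c)$ and $V_c=A_\varnothing(c)\setminus M_c$. Then $P(I(c))\ge P(V_c)-z_c$.

### 4.1. Cases in which trees suffice

**Lemma 4.2.** *Let $m\le1$. Suppose the events $A_S(c)$, $\varnothing\ne S\subseteq\mathbf B_+$, have been constructed with the correct probabilities and inclusions. If $d_c=u_c-P(M_c)$ satisfies $0\le d_c\le z_c$ for every $c$, then $\pi=0$.*

*Proof.* We may take $m=1$, duplicating the context if necessary. Choose $V_1$ outside $M_1$ with probability $d_1$. If $d_0\le d_1$, choose $V_0\subseteq V_1$ with probability $d_0$. Otherwise let $V_0$ consist of $V_1$ and a subset of $M_1\setminus M_0$ of probability $d_0-d_1$, which exists because $u_0\le u_1$. The events $A_\varnothing(c)=M_c\cup V_c$ are nested, $P(V_0)\le z_0$, and $P(V_0\cup V_1)\le z_1$.

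We now use the construction of maximally dependent events in [8]. Choose a uniform variable for which $V_0$ and $V_0\cup V_1$ are initial intervals. Starting at zero, lay down consecutive intervals of lengths $p_j(0)$, $j\in\mathbf B'$, and then of lengths $p_j(1)-p_j(0)$. Discard anything beyond one. Let $A_j(0)$ be the first interval belonging to $j$, and $A_j(1)$ the union of both. Then the $A_j(c)$ cover $V_c$. Enlarge each chain to the correct probabilities, largest event first, and apply (F3). ∎

**Proposition 4.3.** *The tree conditions are complete if $n=1$, $m=0$ or $a+m\le2$.*

*Proof.* Suppose that no tree condition holds. If $n=1$, the threshold population is free. If $a\le1$ and $m\le1$, Lemma 4.2 applies directly. Two cases remain.

*The case $m=0$, $a\ge2$.* This is close to the tightness result of [3]. For $t\in[0,1)$, form the graph with vertices $\{i\in\mathbf B_+:p_i>t\}$ and edges $\{ij:p_{ij}>t\}$. By Kruskal's algorithm, the edges of weight exceeding $t$ in a maximum spanning tree form a spanning forest of this graph. Its number of components therefore integrates to
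$$H=\sum_{i\in\mathbf B_+}p_i-\max_T\sum_{ij\in T}p_{ij}.$$

To a nonempty union $K$ of components associate the pattern in which, for $S\subseteq\mathbf B_+$, $D_S=1$ exactly when $S\subseteq K$ and $p_S>t$. Integrate these patterns over $t$ in two ways: using each component separately, or using the whole vertex set when it is nonempty. The resulting measures have total masses $H$ and $\max_{i\in\mathbf B_+}p_i$. Both give mass $p_S$ to $\{D_S=1\}$ for $S\neq\varnothing$, since such a set with $p_S>t$ lies in one component.

Some mixture of the two has total mass $\min(u,H)$. Put the remaining probability on the zero pattern. Lemma 4.2 applies with $d=(u-H)_+\le z$.

*The case $a=0$, $m=2$.* Call the contexts $0<x,y<1$, and let $A_\varnothing(1)=[0,u_1)$. For each $j$, sort its four risks and take four pieces whose lengths are the successive increments, starting from zero. A piece is *active* in the contexts whose risks include it. Thus the third piece is active in $1$ and in one of $x,y$.

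From the left end of $[0,u_1)$ lay down all first pieces, then all second pieces, then the third pieces active in $x$, and then all fourth pieces. From the right end lay down the third pieces active in $y$. Discard any overflow.

The pieces active in $c$ cover a set $W_c$ of probability $\min(u_1,z_c)\ge u_c$, and these sets increase with $c$. Choose $A_\varnothing(0)\subseteq W_0$, and extend it inside $W_x$ and $W_y$ to obtain $A_\varnothing(x)$ and $A_\varnothing(y)$. For each $j$, the unions of its active pieces form a chain. Enlarge this chain to the correct probabilities and apply (F3). ∎

### 4.2. Two monotone exposures of interest

Let $\mathbf B_+=\{1,2\}$. Write $G_c=A_1(c)$, $H_c=A_2(c)$ and
$$g_c=p_1(c),\quad h_c=p_2(c),\quad k_c=p_{12}(c),\quad r_c=g_c+h_c-u_c.$$
The tree condition reads $k_c-r_c>z_c$.

**Theorem 4.4.** *Let $(a,m)=(2,1)$, with $n\ge2$ arbitrary. Then $\pi=0$ if and only if no tree condition holds and*
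$$r_0-r_1\le z_1,\qquad u_0-g_1-h_1+k_1\le z_0. \tag{4.1}$$
*Otherwise $\pi_c>0$ for some $c$.*

*Proof.* Put $\ell_c=\max(k_c,r_c)$ and $\delta=g_1+h_1-g_0-h_0$. In any compatible population the overlaps $\rho_c=P(G_c\cap H_c)$ satisfy
$$\rho_c\ge\ell_c,\qquad 0\le\rho_1-\rho_0\le\delta.$$
The last inequality expresses $P(M_0)\le P(M_1)$. The least solution is
$$\rho_0=\max(\ell_0,\ell_1-\delta),\qquad\rho_1=\max(\ell_0,\ell_1).$$

Since $\ell_c\le\min(g_c,h_c)$, this solution also has $\rho_c\le\min(g_c,h_c)$. It therefore defines laws of $(D_1(c),D_2(c))$ for $c=0,1$, and these laws are stochastically ordered. Couple them by (F4), and choose nested events $A_{12}(c)\subseteq G_c\cap H_c$.

Thus the least possible values of $P(V_c)=\rho_c-r_c$ are attained simultaneously. They are
$$d_0=\max(0,\ k_0-r_0,\ u_0-g_1-h_1+k_1),\qquad d_1=\max(0,\ k_1-r_1,\ r_0-r_1).$$
If $d_c>z_c$ for some $c$, then $\pi_c>0$. Otherwise Lemma 4.2 gives $\pi=0$. ∎

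The next case involves coupling four laws indexed by a diamond. Fill and Machida [4, Example 1.1], who also credit Ross, showed that pairwise stochastic order does not suffice for such a coupling.

**Theorem 4.5.** *Let $n=a=m=2$, with contexts $0<x,y<1$. Then $\pi=0$ if and only if, for all contexts $c,c'$,*
$$k_c\le r_c,\qquad r_0\le r_c\le r_1, \tag{4.2}$$
$$(u_c-g_c)-(u_{c'}-h_{c'})\le h_1-g_0,\qquad (u_c-h_c)-(u_{c'}-g_{c'})\le g_1-h_0, \tag{4.3}$$
$$u_0-r_1\le(u_c-h_c)+(u_{c'}-g_{c'}), \tag{4.4}$$
$$u_0+k_c+k_{c'}-k_1\le g_c+h_{c'}. \tag{4.5}$$
*Otherwise $\pi_c>0$ for some $c$.*

*Proof. Necessity.* We derive each inequality from the absence of interaction in one context. Always
$$P(G_c\cap H_c)\ge r_c,\quad P(G_c\setminus H_c)\le u_c-h_c,\quad P(H_c\setminus G_c)\le u_c-g_c,$$
with equality if $I(c)$ is null. This gives (4.2). If $I(c)$ is null, then
$$u_c-g_c\le P(H_1\setminus G_0)=h_1-g_0+P(G_0\setminus H_1)\le h_1-g_0+P(G_{c'}\setminus H_{c'}).$$
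This and symmetry give (4.3). If $I(1)$ is null, (4.4) follows from
$$A_\varnothing(0)\subseteq(A_\varnothing(c)\setminus H_c)\cup(A_\varnothing(c')\setminus G_{c'})\cup(G_1\cap H_1).$$
If $I(0)$ is null, then $A_\varnothing(0)\subseteq G_c\cup H_{c'}$. The intersection $G_c\cap H_{c'}$ contains $A_{12}(c)\cap A_{12}(c')$, which has probability at least $k_c+k_{c'}-k_1$. This gives (4.5).

*Sufficiency, step 1.* Denote the values $(0,0),(1,0),(0,1),(1,1)$ of $s_c=(D_1(c),D_2(c))$ by $\bot,L,R,\top$. In a free population their probabilities $\mu_c$ must be
$$1-u_c,\qquad u_c-h_c,\qquad u_c-g_c,\qquad r_c.$$
By (4.2), these are stochastically increasing laws. We first couple them so that $s_0\le s_x,s_y\le s_1$.

Put $\alpha=\min_c\mu_c(L)$ and $\beta=\min_c\mu_c(R)$. Give $(s_0,s_1)$ the following law, with rows indexed by $s_0$.

| | $\bot$ | $L$ | $R$ | $\top$ |
|---|---|---|---|---|
| $\bot$ | $1-u_1$ | $\mu_1(L)-\alpha$ | $\mu_1(R)-\beta$ | $\alpha+\beta+r_1-u_0$ |
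| $L$ | 0 | $\alpha$ | 0 | $\mu_0(L)-\alpha$ |
| $R$ | 0 | 0 | $\beta$ | $\mu_0(R)-\beta$ |
| $\top$ | 0 | 0 | 0 | $r_0$ |

The entries are nonnegative by (4.4), and the margins are $\mu_0$ and $\mu_1$. By (F4), we can insert $s_c$ between $s_0$ and $s_1$ provided that $P([s_0,s_1]\subseteq Z)\le\mu_c(Z)$ for every set $Z$ of states.

For up-sets and down-sets this is stochastic order. For $\{L\}$ and $\{R\}$ it follows from the definitions of $\alpha,\beta$. For $\{L,R\}$ and $\{\bot,\top\}$ it is a sum of two inequalities for singletons. For $\{\bot,L,\top\}$ it reads
$$1-h_1+g_0-\alpha\le1-\mu_c(R),$$
which follows from (4.3), and $\{\bot,R,\top\}$ is symmetric. These are all the cases. Insert $s_x$ and $s_y$ independently given $(s_0,s_1)$.

*Step 2.* Among all such couplings, maximize $\tau=P(s_x=s_y=\top)$. We claim that
$$\tau\ge k_x+k_y-k_1. \tag{4.6}$$
This is clear if $\tau=\min(r_x,r_y)$. Otherwise the support of $(s_x,s_y)$ contains pairs $(\top,s)$ and $(s',\top)$ with $s,s'\ne\top$.

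By (F4), a coupling of $s_x,s_y$ extends to all four contexts exactly when its meet is stochastically above $\mu_0$ and its join is stochastically below $\mu_1$. Move a small equal mass from $(\top,s),(s',\top)$ to $(\top,\top),(s',s)$. This preserves the margins and raises $\tau$. It also preserves both stochastic inequalities, unless
$$\{s,s'\}=\{L,R\}\quad\text{and}\quad P(s_x\wedge s_y\ne\bot)=u_0.$$
By maximality these exceptional conditions hold for every choice of $s,s'$. Interchanging $x,y$ if necessary, the only supported pairs with exactly one $\top$ are therefore $(\top,L)$ and $(R,\top)$.

Now consider the moves
$$(\top,L),(R,\top),(L,s'')\ \longrightarrow\ (\top,\top),(L,L),(R,s''),\qquad s''\in\{\bot,R\},$$
$$(\top,L),(R,\top),(\bot,R)\ \longrightarrow\ (\top,\top),(R,R),(\bot,L).$$
Each preserves the margins, raises $\tau$, raises the meet stochastically and lowers the join stochastically. Hence $(L,\bot)$, $(L,R)$ and $(\bot,R)$ have probability zero. It follows that $G_x\subseteq G_y$ and $H_y\subseteq H_x$. Consequently
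$$u_0=P(s_x\wedge s_y\ne\bot)=g_x+h_y-\tau,$$
and (4.5) gives (4.6).

*Step 3.* Put $A_\varnothing(c)=G_c\cup H_c$ and $T_c=G_c\cap H_c$. Choose a uniform $U$ for which $T_0$ and $T_x\cap T_y$ are initial intervals. For $c=0,x,y$, let $A_{12}(c)$ be the part of $T_c$ of probability $k_c$ on which $U$ is smallest.

Both $A_{12}(x)$ and $A_{12}(y)$ contain $A_{12}(0)$, and their intersection has probability $\min(k_x,k_y,\tau)$. By (4.6), their union has probability at most $k_1$. Enlarge it inside $T_1$ to obtain $A_{12}(1)$. The resulting population is compatible and free. ∎

### 4.3. Interactions that cannot be located

In each of the next four examples, $\pi>0$ although $\pi_c=0$ for every $c$.

**Example 2** ($n=a=3$, $m=1$). Consider Table 1. By (F2),
$$E:=A_1(0)=A_1(1)=A_{12}(1)=A_{13}(1),\qquad F:=A_2(0)=A_3(0)=A_{23}(0)=A_{23}(1).$$
Both events have probability $1/3$. The events $A_2(1)$ and $A_3(1)$ have probability $2/3$ and contain $E\cup F$. Writing $\theta=P(E\cap F)$, we obtain
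$$P(I(0))=\theta,\qquad P(I(1))\ge1/3-\theta.$$
Every $\theta\in[0,1/3]$ occurs, with equality, on taking $A_2(1)\cap A_3(1)=E\cup F$. Thus $\pi_0=\pi_1=0$, while $\pi\ge1/6$.

The other examples have $n=2$ and $p_{12}=0$, with risks as in Table 2.

**Table 2.** The triples $(p_\varnothing,p_1,p_2)$, in the units shown. Example 4 uses only the first two digits of the context.

| Context | Example 3 (thirds) | Example 4 (halves) | Example 5 (halves) |
|---|---|---|---|
| 000 | 0,0,0 | 1,0,1 | 0,0,0 |
| 100 | 1,1,0 | 1,1,1 | 1,1,0 |
| 010 | 1,0,1 | 1,1,1 | 1,0,1 |
| 110 | 2,1,1 | 2,1,1 | 1,1,1 |
| 001 | 0,0,0 | | 1,0,1 |
| 101 | 2,1,2 | | 2,1,1 |
| 011 | 2,2,1 | | 1,0,1 |
| 111 | 3,2,2 | | 2,1,1 |

**Example 3** ($n=a=2$, $m=3$). Put $E=A_1(110)$ and $F=A_2(110)$. By (F2),
$$E=A_1(101)\subseteq A_\varnothing(101)=A_2(111),$$
and similarly $F\subseteq A_1(111)$. So $A_1(111)$ and $A_2(111)$ both contain $E\cup F$. The calculation and construction of Example 2 apply to the contexts $110$ and $111$. No interaction is possible elsewhere.

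**Example 4** ($n=2$, $\mathbf B_+=\{1\}$, $m=2$). By (F2), all the events $A_\varnothing(c),A_1(c)$ of probability $1/2$ equal one event $E$, and all the $A_2(c)$ equal one event $F$. Their overlap $\theta\in[0,1/2]$ is arbitrary. The interaction has probability $1/2-\theta$ in context $00$, probability $\theta$ in context $11$, and probability zero elsewhere.

**Example 5** ($n=2$, $a=0$, $m=3$). By (F2), the events $A_\varnothing(c)$, $A_1(c)$, $A_2(c)$ of probability $1/2$ reduce to three events $K,E,F$, respectively. Absence of interaction in $100$ and $010$ forces $E=K=F$, and then $P(I(101))=1/2$. Taking $E=K=F$ removes the interaction everywhere except in $101$ and $111$. Taking $E,F$ complementary removes it there.

*Proof of Theorem 4.1.* The positive assertions are Proposition 4.3 and Theorems 4.4 and 4.5.

An example can be enlarged in two ways without changing its interaction events. We may add an exposure to $\mathbf B$, monotone or not, and give risk zero to all cells in which it is off. We may also add a monotone background exposure on which the risks do not depend. By (F2), the outcomes do not depend on it either.

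The cases excluded in (ii) have $n\ge2$ and are as follows.

- The case $a\ge3$, $m\ge1$ is covered by Example 2.
- The case $n=a=2$, $m\ge3$ is covered by Example 3.
- The case $a\in\{1,2\}$, $n>a$, $m\ge2$ is covered by Example 4.
- The case $a=0$, $m\ge3$ is covered by Example 5.

For (i) it remains to treat $a=2$, $m\ge1$. Take $g_c=h_c=1/2$ and $k_c=0$ for $c=0,1$, with $u_0=1/2$ and $u_1=1$. No tree condition holds, but (4.1) fails. Enlarging this table completes the proof. ∎

## 5. The complexity of complete tests

Let $\mathcal N=\{p:\pi(p)=0\}$, which is the convex hull of the free types. Its *extension complexity* $\operatorname{xc}(\mathcal N)$ is the least number of inequalities in a linear system describing it, when auxiliary variables and equations are allowed without charge. In particular, every list of linear inequalities in the risks that describes $\mathcal N$ has at least this many members.

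**Theorem 5.1.** *There are absolute constants $c,C,\kappa>0$ such that, for all $n\ge2$, $m\ge1$ and $0\le a\le n$,*
$$c\Big(N+\frac{2^m}{m^\kappa}\Big)\le\log\operatorname{xc}(\mathcal N)\le C\,(N+m2^m).$$

The upper bound comes from the selectors of Section 3, so that description is optimal up to a factor polynomial in $m$ in the exponent. The theorem also identifies a threshold near $m=\log_2N$. A complete linear criterion of size polynomial in the number $2^N$ of cells exists if $m\le\log_2N-\log_2\log_2N$. None exists if $m\ge\log_2N+(\kappa+1)\log_2\log_2N$. No complexity assumption is involved.

In the next theorem the input is the whole rational risk table, written out cell by cell, and $m$ may grow.

**Theorem 5.2.** *Fix $n\ge2$ and $0\le a\le n$.*

(i) *Deciding whether $\pi(p)=0$ is NP-complete.*

(ii) *If $a\ge2$, then for every fixed $\varepsilon\in(0,1)$ it is NP-hard to distinguish $\pi(p)=0$ from $\pi(p)\ge1-\varepsilon$.*

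Hardness of problems with prescribed marginals is familiar from correlation polytopes [12]. Here only the probabilities of single events are prescribed, and all of them must be supplied. The main task is to fit a problem of size nearly $2^m$ into a table with $m$ background exposures.

### 5.1. Encoding Boolean equations

An *OR system* consists of $s\ge4$ equations $w=u\vee v$ in Boolean variables. We assume that every variable occurs, adding $v=v\vee v$ if necessary. A vector $x$ of numbers in $[0,1]$, one for each variable, is *admissible* if $x_w\ge\max(x_u,x_v)$ for each equation.

**Lemma 5.3.** *There is an absolute constant $K$ with the following property. Given an OR system, $n\ge2$ and $m\ge\log_2s+K\log_2\log_2s$, there are an affine map $x\mapsto p^x$ and cells $y_v$, with $p^x(y_v)=x_v$, such that:*

(a) *If $x$ is admissible, then $p^x$ is a risk table. If $x$ is a Boolean solution, then $p^x$ is a free type.*

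(b) *In a population compatible with $p^x$, let $Y_v$ be the potential outcome at $y_v$. If $a\ge2$, or if the whole population is free, then $Y$ solves the system for almost every free individual.*

*Each coordinate of the map is computable in time polynomial in $s$ and $N$.*

*Proof. Routing the variables.* Let $k=\lceil\log_2s\rceil+2$. Give the equations distinct prefixes $b\in\{0,1\}^{k-2}$. The occurrences of $u,v,w$ in equation $b$ are its *ports* $b01,b10,b11$. Let $\phi$ be a permutation of $\{0,1\}^k$ that cyclically permutes the ports of each variable and fixes all other points.

Beneš's theorem [2] expresses any permutation of $\{0,1\}^k$ as a product of $2k-1$ permutations, each of which changes at most one coordinate. The factors can be found in time polynomial in $2^k$. Adding an identity factor, write $\phi=\phi_{2k-1}\cdots\phi_0$.

For each port $z$ and each $0\le t<2k$, create a *node* $(\phi_{t-1}\cdots\phi_0z,\,t)$, labelled by the variable at $z$. A *link* is a pair of nodes $(z,t)$ and $(\phi_tz,\,t+1\bmod2k)$. The nodes with any one label are connected by links. A *gate* consists of the three ports of an equation at $t=0$. A set of nodes is *small* if it is contained in a link or a gate.

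*Placing nodes in contexts.* The *color* of $(z,t)$ consists of the parity of $t$ and the last two digits of $z$. There are eight colors, and the members of a small set have different colors. The *tag* of $(z,t)$ is a fixed-length binary encoding of
$$\Big(t,\ \sum_iz_i,\ \sum_i iz_i\Big),$$
followed by its bitwise complement. Tags are nonzero and have length $O(\log k)$, and distinct tags are incomparable.

The context $c(\nu)$ of $\nu=(z,t)$ consists of $z$ followed by eight fields. The field for the color of $\nu$ holds its tag, and the others are zero. This uses $k+O(\log k)$ monotone background exposures, which determines $K$. Any remaining exposures are set to zero.

For a small set $F$, let $c(F)$ be the coordinatewise maximum of the contexts of its members. For any context $c$, let $F(c)=\{\nu:c(\nu)\le c\text{ coordinatewise}\}$. We claim that
$$F(c(F))=F\qquad\text{for every small }F. \tag{5.1}$$

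Suppose $\nu'=(z',t')$ has $c(\nu')\le c(F)$. Then $F$ has exactly one node $(z,t)$ of the same color, and the two tags agree. So $t=t'$, and $z,z'$ have equally many ones. Both lie below the string $Z$ formed by the first $k$ digits of $c(F)$. For links and gates alike, $Z$ exceeds $z$ in at most one place. Hence either $z=z'=Z$, or each is obtained from $Z$ by deleting a single one. In the latter case the equality $\sum iz_i=\sum iz'_i$ gives $z=z'$. This proves (5.1).

*The table.* For small $F$ define $x(F)$ as follows. It is zero if $F$ is empty. It is $x_v$ if $F$ is a single node or a link with label $v$. It is $x_w$ if $F$ consists of at least two nodes of the gate for $w=u\vee v$. Let $F^2$ consist of the nodes of $F$ of the form $(b10,0)$, and let $F^1=F\setminus F^2$.

Number the exposures so that $1,2\in\mathbf B_+$ if $a\ge2$. With $F=F(c)$, set
$$\big(p^x_\varnothing(c),p^x_1(c),p^x_2(c)\big)=\begin{cases}\big(x(F),x(F^1),x(F^2)\big),&F\text{ small},\\(1,1,1),&\text{otherwise}.\end{cases}$$
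All other risks are zero. Let $y_v=(\varnothing,c(\nu))$ for any node $\nu$ labelled $v$.

For admissible $x$, the quantity $x(F)$ increases with $F$. Since subsets of small sets are small, $p^x$ is nondecreasing in every exposure. If $x$ is a Boolean solution, then $x(F)$ is the disjunction of the values of the labels in $F$. Thus $p^x_\varnothing=p^x_1\vee p^x_2$, which proves (a).

*Decoding.* If $\{\nu,\nu'\}$ is a link, (5.1) shows that $p^x_\varnothing$ has the same value at $c(\nu)$, $c(\{\nu,\nu'\})$ and $c(\nu')$. By (F2), $D_\varnothing(c(\nu))=Y_v$ for every node $\nu$ labelled $v$.

Let $\nu_1,\nu_2,\nu_3$ be the nodes for $u,v,w$ in a gate. At $c(\nu_1)$, both $D_1$ and $D_\varnothing$ have mean $x_u$, and the other $D_i$ vanish. If $a\ge2$, then $D_1\le D_\varnothing$. If the population is free, then $D_\varnothing\le D_1$. In either case $D_1(c(\nu_1))=Y_u$, and similarly $D_2(c(\nu_2))=Y_v$.

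Put $c^*=c(\{\nu_1,\nu_2\})$. Further applications of (F2) give
$$D_1(c^*)=Y_u,\qquad D_2(c^*)=Y_v,\qquad D_\varnothing(c^*)=D_\varnothing(c(\{\nu_1,\nu_2,\nu_3\}))=Y_w.$$
Monotonicity in the background gives $Y_w\ge Y_u\vee Y_v$. Absence of interaction at $c^*$ gives the reverse inequality. ∎

### 5.2. The size of a complete criterion

*Proof of Theorem 5.1.* For the upper bound we use Balas's description of the convex hull of a union [1]. Fix the nonmonotone background, which leaves $2^m$ contexts and $n^{2^m}$ selectors. Require
$$p=\sum_\sigma q^\sigma,\qquad\sum_\sigma\gamma_\sigma=1,$$
where $q^\sigma$ is nondecreasing, takes values in $[0,\gamma_\sigma]$, and satisfies $q^\sigma_\varnothing(c)\le q^\sigma_{\sigma(c)}(c)$ for all $c$.

A free population gives a solution, on assigning each type to a selector whose inequalities it satisfies. Conversely, the threshold population of $q^\sigma/\gamma_\sigma$ is free whenever $\gamma_\sigma>0$. Imposing this system for every setting of the nonmonotone background gives
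$$\operatorname{xc}(\mathcal N)\le(N+3)\,2^Nn^{2^m}.$$
Since $\log_2n\le m+n/2^m$, the upper bound follows.

For the lower bound, $\mathcal N$ contains all tables that do not depend on exposure $1$. Its dimension, and hence its extension complexity, is therefore at least $2^{N-1}$.

We next use the theorem of Göös, Jain and Watson [5, Theorem 1 and Section 4]. For every large $q$, there is a graph with $O(q)$ vertices and bounded degree whose independent set polytope has extension complexity $2^{\Omega(q/\log q)}$. Here the independent set polytope is the convex hull of the indicator vectors of independent sets.

Form an OR system with a variable for each vertex and an equation $w_e=u\vee v$ for each edge $e=uv$. It has $O(q)$ equations. Extend a real vector $x$ on the vertices by $x_{w_e}=x_u+x_v$.

If $x$ lies in the independent set polytope, then $p^x\in\mathcal N$ by Lemma 5.3(a). Conversely, if $p^x\in\mathcal N$, Lemma 5.3(b) gives a random solution $Y$ with mean $x$. The equality $E(Y_u\vee Y_v)=EY_u+EY_v$ forces $Y_uY_v=0$ on each edge. So $x$ lies in the polytope.

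Substituting $p^x$ into any description of $\mathcal N$ thus describes the independent set polytope with no further inequalities. For large $m$, Lemma 5.3 permits $q$ of order $2^m/m^K$, which gives $\log\operatorname{xc}(\mathcal N)=\Omega(2^m/m^{K+1})$. Combine this with the dimension bound, which also covers bounded $m$. ∎

### 5.3. Hardness of testing

*Proof of Theorem 5.2.* If $p\in\mathcal N$, then $p$ is a mixture of at most $2^N+1$ free types, with rational weights of polynomial length. So the problem in (i) belongs to NP.

Given a graph without isolated vertices and an integer $r$, consider the following game. A referee independently chooses $r$ uniform edges and a uniform endpoint of each. One player receives the list $e$ of edges and returns a list $\alpha$ of proper three-colorings of the individual edges. The other receives the list $v$ of endpoints and returns a list $\beta$ of colors. They win if $\alpha|_v=\beta$. Let $\omega_r$ be their best winning probability. Then $\omega_1=1$ exactly when the graph is three-colorable.

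Introduce variables $X_*$, $X_{e,\alpha}$ and $X_{v,\beta}$, with the equations
$$X_*=\bigvee_\alpha X_{e,\alpha},\qquad X_{v,\beta}=\bigvee_{\alpha:\ \alpha|_v=\beta}X_{e,\alpha}$$
for all possible questions $(e,v)$ and all $\beta$. Give the three kinds of variable the $x$-values $1$, $6^{-r}$ and $3^{-r}$. Break the disjunctions into binary ones, giving each new variable the corresponding partial sum. The vector $x$ is admissible. For fixed $n$ and $r$, Lemma 5.3 with the least permitted $m$ constructs $p^x$ in polynomial time.

Suppose the graph has a proper three-coloring. Permute its colors uniformly and independently in each of the $r$ coordinates, set $X_*=1$, and let $X_{e,\alpha}$ and $X_{v,\beta}$ indicate the resulting answers. This is a random solution with mean $x$, so $\pi(p^x)=0$.

For the converse we use a standard decoding of lists, as in [10]. Take a compatible population in which the free individuals have probability $\rho>0$, and assume that $a\ge2$ or $\rho=1$. Let $\Lambda_e$ and $\Lambda_v$ be the sets of answers whose variables $Y$ equal one. For free individuals these sets are nonempty, and every member of $\Lambda_e$ restricts to a member of $\Lambda_v$. In the whole population, $E|\Lambda_v|=1$.

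Let the players share a random free individual. The first returns any member of $\Lambda_e$, and the second returns a uniform member of $\Lambda_v$. By Jensen's inequality, on each pair of questions they win with probability
$$E\big[\,|\Lambda_v|^{-1}\mid\text{free}\big]\ge\frac1{E[\,|\Lambda_v|\mid\text{free}]}\ge\rho.$$
Randomness cannot improve on the best deterministic strategy, so $\rho\le\omega_r$. With $r=1$ and $\rho=1$, this shows that $\pi(p^x)=0$ exactly when the graph is three-colorable. That proves (i).

For (ii), the argument gives $\pi(p^x)\ge1-\omega_r$. Petrank [11] proved that, for some $\delta>0$, it is NP-hard to distinguish three-colorable graphs from those in which every three-coloring leaves at least a fraction $\delta$ of the edges monochromatic. In the latter case $\omega_1\le1-\delta/2$. Raz's parallel repetition theorem [14] then gives $\omega_r\le\gamma^r$, where $\gamma<1$ depends only on $\delta$ and the numbers of answers in one round. Choose $r$ with $\gamma^r\le\varepsilon$. ∎

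Part (ii) has a statistical consequence, since observations can be simulated from a table. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no test whose sample size and running time are polynomial in the number of cells has both level $1/3$ and power $2/3$ against all tables with $\pi\ge1-\varepsilon$.

## 6. Concluding remarks

Theorem 3.2 detects every sufficient cause interaction that the risks and the monotonicity assumptions imply. Whenever interactions are locatable, the criterion reduces to the tree conditions or to the explicit inequalities of Theorems 4.4 and 4.5. In general, testing for an interaction in a given context takes polynomial time, while testing for an interaction in some context is NP-hard.

Two quantitative questions remain. The bounds of Theorem 5.1 differ by a power of $m$ in the exponent, and we have not determined the correct power. Also, the extreme gap in Theorem 5.2(ii) is proved only when at least two members of $\mathbf B$ are monotone.
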